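# Kesten's theorem without irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_t=A_tX_{t-1}+B_t$ be a stationary affine recursion in $\mathbb R^d$. Under a moment condition and a non-arithmeticity condition, we prove that its heavy-tailed linear functionals are regularly varying. The matrices may be reducible, singular and non-proximal. Under the same moment condition, this proves the conjecture of Matsui and Świątkowski on nonnegative triangular matrices in every dimension. We also find the necessary and sufficient condition for a pure power law, and show that the whole series is then regularly varying. Two counterexamples show that in general the angular component need not converge, and that the conjecture is false for signed matrices. The main tool is a Liouville theorem for stationary measures of linear random walks, proved without a spectral gap or a renewal theorem.

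## 1. Introduction and results

Segers, Zhao and Meinguet [SZM], extending [BS], split regular variation of a stationary series into two properties. The modulus has a regularly varying tail, and the self-normalised series converges to a *spectral tail process*. Applying this theory to a model requires knowing that these properties hold.

The basic model in which heavy tails are created by the dynamics is
$$X_t=A_tX_{t-1}+B_t .$$
It underlies GARCH, BEKK-ARCH and random coefficient autoregressions. Regular variation for it has been known only under structural assumptions on the matrices.

* Kesten [K] treated nonnegative matrices for which some product is strictly positive. Goldie [G] treated $d=1$. Similarities are treated in [BDGHU], and invertible matrices with irreducibility and density conditions in [AM].
* Guivarc'h and Le Page [GL] treated invertible, strongly irreducible, proximal matrices. Kittle and Kogler [KK], who prove general polynomial upper bounds, ask how proximality can be weakened.
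* For $2\times2$ triangular matrices the tails are $ct^{-\alpha}(\log t)^\beta$ with $\beta\in\{0,1,\alpha/2,\alpha\}$ [DZ, DM]. Special BEKK-ARCH models are treated in [PW, MP].
* Matsui and Świątkowski [MS] treated nonnegative $d\times d$ triangular matrices whose diagonal entries have distinct tail indices. They conjectured (§1.2) that every coordinate is regularly varying without distinctness. Damek and Matsui [DM, §1] report only rough bounds in that case.

This paper removes the structural assumptions.

### Setting

The pairs $(A_t,B_t)$ are i.i.d. copies of a random pair $(A,B)\in\mathbb R^{d\times d}\times\mathbb R^d$. Put $\Pi_n=A_1\cdots A_n$ and $\Pi_0=I$. Throughout we assume
$$\mathbb E\|A\|^p+\mathbb E|B|^p<\infty\ \text{ for some }p>0,\qquad \lim_n n^{-1}\mathbb E\log\|\Pi_n\|\in[-\infty,0).$$
The stationary solution then exists [BP], and each $X_t$ has the law of $X=\sum_{n\ge0}\Pi_nB_{n+1}$. The *moment index* of a random vector $Y$ is $\alpha(Y)=\sup\{s:\mathbb E|Y|^s<\infty\}$.

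Let $\Gamma$ be the closed semigroup generated by $I$ and $\operatorname{supp}A$. We work in either of two settings.

* **General setting.** Put $\Gamma$ in block upper triangular form, with diagonal blocks $\rho_1,\rho_2,\dots$ that are irreducible over $\mathbb R$.
* **Nonnegative setting.** Here $A$ and $B$ have nonnegative entries. Draw an edge $j\to k$ if $\mathbb P(A_{jk}>0)>0$. The blocks $\rho_i$ are the submatrices on the communicating classes, in block upper triangular order. Every index is accessible from itself.

Let $r_i(g)$ be the spectral radius of $\rho_i(g)$. For $0<s\le p$ put
$$\kappa(s)=\lim_n(\mathbb E\|\Pi_n\|^s)^{1/n},\qquad \kappa_i(s)=\lim_n(\mathbb E\|\rho_i(\Pi_n)\|^s)^{1/n}.$$
Block $i$ is *critical* at $\alpha$ if $\kappa_i(\alpha)=1$.

Let $g\in\Gamma$ with $r=r_i(g)>0$. In the nonnegative setting, call $r$ a *period* of block $i$. In the general setting, let $\pi$ be the spectral projection of the full matrix $g$ for its eigenvalues of modulus $r$. Call $\lambda>0$ a *period* of block $i$ if $\pi g'=\lambda\pi g$ for some $g'\in\Gamma$. In both settings, $g$ is a *witness* of the period.

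> **(NA$_\alpha$)** For each block critical at $\alpha$, the periods generate a dense subgroup of the multiplicative group $(0,\infty)$.

In the nonnegative setting this is Kesten's non-arithmeticity condition, imposed block by block. In the general setting it can be checked as follows.

**Proposition 1.** *A critical block $i$ satisfies the condition in (NA$_\alpha$) in each of the following cases.*

1. *The numbers $r_i(g)>0$ generate a dense subgroup, where $g$ ranges over the elements of $\Gamma$ whose eigenvalues of modulus $r_i(g)$ are all real and semisimple.*
2. *The support of $A$ is invariant under multiplication by positive scalars.*
3. *$A$ takes values in a real algebraic group $G\subset GL_d(\mathbb R)$, and $\Gamma\cap G$ has nonempty interior in $G$.*
4. *$A$ is triangular, $\log|A_{ii}|$ given $A_{ii}\ne0$ is non-arithmetic, and $\mathbb P(A_{ii}\neq0,\ |A_{jj}|\ne|A_{ii}|)>0$ for all $j\ne i$.*

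Case 1 holds for strongly irreducible proximal semigroups in dimension $d\ge2$; see [GL, §1].

### Results

Measures on a vector space are understood to live on the complement of the origin and to be finite outside each neighbourhood of it. The image $T\nu$ under a linear map discards the mass sent to $0$. Convergence is $M_0$-convergence [HL]: it is tested on bounded Lipschitz functions vanishing near $0$, which we call *test functions*.

Let $D_\lambda x=\lambda x$. A measure $\nu$ is *$\alpha$-homogeneous* if $D_\lambda\nu=\lambda^\alpha\nu$ for all $\lambda>0$. It is *stationary* if $\mathbb E[A\nu]=\nu$.

**Theorem A.** *Let $T$ be a matrix with $d$ columns, with nonnegative entries in the nonnegative setting. Suppose that $\alpha=\alpha(TX)<p$ and that (NA$_\alpha$) holds. Then*
$$\mathbb P(|TX|>t)=t^{-\alpha}\ell(t)\quad\text{with $\ell$ slowly varying.}$$
*If $T=I$, the measures $\mathbb P(X/t\in\cdot)/\mathbb P(|X|>t)$ are relatively compact as $t\to\infty$, and every limit point is nonzero, stationary and $\alpha$-homogeneous.*

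**Corollary B (the Matsui–Świątkowski conjecture).** *Let $A\ge0$ be upper triangular, and let $B\ge0$ have no coordinate that vanishes a.s. Suppose that, for each $k$, $\mathbb EA_{kk}^{\alpha_k}=1$ for some $\alpha_k>0$, and that $\log A_{kk}$ given $A_{kk}>0$ is non-arithmetic. Let $\tilde\alpha_j$ be the least $\alpha_k$ with $k$ accessible from $j$. If $\tilde\alpha_j<p$, the $j$-th coordinate of $X$ is regularly varying with index $\tilde\alpha_j$.*

For another application, the Gaussian BEKK-ARCH(1) model has $A=\sum_j\xi_jM_j$, with $B$ Gaussian and the $\xi_j$ independent standard normals [PW]. Proposition 1(2) applies to arbitrary matrices $M_j$. So whenever the Lyapunov exponent is negative, each $|\langle u,X\rangle|$ either has all moments or is regularly varying.

Call $X$ *non-degenerate* if its law is not carried by an affine hyperplane. In the nonnegative setting we require only that no coordinate of $X$ vanishes a.s.

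**Theorem C.** *Suppose that $\kappa(\alpha)=1$ for some $\alpha\in(0,p)$, that (NA$_\alpha$) holds, and that $X$ is non-degenerate. Then $\alpha(X)=\alpha$ and the following hold.*

**(a)** *$\mathbb P(|X|>t)\asymp\mathbb P(\sup_n\|\Pi_n\|>t)\asymp\sum_n\mathbb P(\|\Pi_n\|>t)$ as $t\to\infty$.*

**(b)** *The limit of $t^\alpha\mathbb P(|X|>t)$ exists in $(0,\infty]$. It is finite if and only if*
$$\sup_n\mathbb E\|\Pi_n\|^\alpha<\infty.\tag{1.1}$$
*Condition (1.1) holds if $A$ is block diagonal or if only one block is critical. In particular it holds whenever $\Gamma$ is irreducible.*

**(c)** *Under (1.1), $t^\alpha\mathbb P(X/t\in\cdot)$ converges to a nonzero measure, and the series $(X_t)_{t\in\mathbb Z}$ is regularly varying. Its forward spectral tail process is $\Theta_t=A_t\cdots A_1\Theta_0$, with $\Theta_0$ independent of $(A_t)_{t\ge1}$.*

Both theorems rest on the following result.

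**Theorem D (Liouville theorem).** *Let $0<\alpha<p$ and assume (NA$_\alpha$). There is $\varepsilon>0$ such that every stationary measure $\nu$ satisfying*
$$\nu(|x|>t)\le C\max(t^{-\alpha-\varepsilon},t^{-\alpha+\varepsilon})\qquad(t>0)$$
*is $\alpha$-homogeneous. In the nonnegative setting, $\nu$ is assumed to be carried by $\mathbb R_+^d$.*

Finally, two natural strengthenings are false.

**Theorem E.** **(a)** *There is a nonnegative triangular recursion in $\mathbb R^3$ satisfying the hypotheses of Theorem C whose coordinates are all regularly varying with the same index, while the vector $X$ is not regularly varying.*

**(b)** *There is a signed triangular recursion in $\mathbb R^4$, with nonnegative diagonal entries satisfying the hypotheses of Corollary B, that has a coordinate $Y$ with $\alpha(Y)<p$ for which $\mathbb P(|Y|>t)$ is not regularly varying.*

We always need a moment of some order $p>\alpha$, as [DM] does for equal indices, whereas [K, G, MS] need only a logarithmic excess. We do not compute constants or logarithmic exponents. The example in Theorem E(a) shows that from dimension three on, $\ell(t)$ need not be asymptotic to any $c(\log t)^\beta$.

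## 2. Preliminaries

Constants $c,C>0$ may change from line to line.

**Moments.** As $s\downarrow0$, $(\mathbb E\|\Pi_n\|^s-1)/s$ decreases to $\mathbb E\log\|\Pi_n\|$. Hence $\kappa_i(s)\le\kappa(s)<1$ for small $s$. By Hölder's inequality these functions are log-convex. So each takes the value $1$ at most once in $(0,p]$, and is smaller than $1$ to the left of that point. If $\kappa(s)<1$, the series for $X$ gives $\mathbb E|X|^s<\infty$.

The quantity $\|Y\|_s=(\mathbb E\|Y\|^s)^{1/\max(s,1)}$ is subadditive, and it is submultiplicative for independent factors. Expanding a block triangular product therefore gives
$$\|\Pi_n\|_s\le C\sum_{i_1<\dots<i_j}\ \sum_{n_1+\dots+n_j=n-j+1}\ \prod_{l=1}^j\|\rho_{i_l}(\Pi_{n_l})\|_s.\tag{2.1}$$
In particular $\kappa=\max_i\kappa_i$.

**The algebra.** Let $\mathcal A$ be the linear span of $\Gamma$, a unital algebra. Each $\rho_i$ is a homomorphism on $\mathcal A$. Choose $n_0$ such that products of at most $n_0$ elements of $\operatorname{supp}A$ span $\mathcal A$. For each finite-dimensional space $V$ there is $c>0$ with
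$$\sum_{k=0}^{n_0}\mathbb P\big(|\Phi(\Pi_k)|>c|\Phi|\big)\ge c\quad\text{for all nonzero linear }\Phi:\mathcal A\to V.\tag{2.2}$$
Otherwise a limit of normalised counterexamples would be a unit $\Phi$ vanishing a.s. at $\Pi_0,\dots,\Pi_{n_0}$, hence on $\mathcal A$.

**Measures.** The map $(T,m)\mapsto Tm$ is jointly continuous. Call a family of measures *tame* if $m(|x|>t)\le C(t^{-a}+t^{-p})$ for all $t>0$, with common constants $C$ and $a\in(0,p]$. A tame family is relatively compact.

If $T$ is a random linear map with $\mathbb E\|T\|^p<\infty$, then $m\mapsto\mathbb E[Tm]$ is continuous on tame families. This follows by dominated convergence, since $|m(f\circ T)|\le C_f(1+\|T\|^p)$ for each test function $f$.

## 3. Proof of Theorem D

We write $\nu$ as a mixture of limit measures $\eta$. We lift each $\eta$ to a measure on the linear maps $\mathcal A\to\mathbb R^d$ whose marginals at all $g\in\Gamma$ are proportional to $\eta$. A lift of minimal dimension is then controlled by a single critical block, and the periods of that block force $\eta$ to be homogeneous.

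### Step 0. Choice of $\varepsilon$

Let $\theta_0=\min(\alpha/2,p-\alpha)$ and $\theta=2\varepsilon<\theta_0$. Put
$$\psi_\pm(y)=y^\alpha e^{\pm\theta|\log y|},\qquad\psi_\pm(0)=0.$$
These functions are increasing, and
$$\psi_\pm(y^n)=\psi_\pm(y)^n,\qquad\psi_\pm(yy')\le\psi_+(y)\psi_\pm(y'),\qquad\psi_+(1/y)=1/\psi_-(y).$$
Call a matrix *separated* if $\psi_+(r)<\psi_-(r')$ whenever $r<r'$ are moduli of its eigenvalues. Any given matrix is separated once $\theta$ is small.

For each critical block, fix one period different from $1$ and a witness for it. Put $D=\max(1,\mathbb E\|A\|^{\alpha-\theta_0},\mathbb E\|A\|^{\alpha+\theta_0})$. Choose $\theta$ so small that:

* **(i)** these finitely many witnesses are separated;
* **(ii)** every number $\kappa_i(\alpha)$ lying in $[D^{-\theta/(\theta_0-\theta)},D^{\theta/\theta_0}]$ equals $1$.

### Step 1. A Harnack inequality

Let $\mathcal H$ be the space of linear maps $\Phi:\mathcal A\to\mathbb R^d$, with a Euclidean norm. For $g,z\in\mathcal A$ define
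$$(L_g\Phi)(z)=\Phi(gz),\qquad(R_g\Phi)(z)=\Phi(zg),\qquad \mathrm{ev}_g\Phi=\Phi(g).$$
Then $L_{gh}=L_hL_g$ and $R_{gh}=R_gR_h$, and every $L_g$ commutes with every $R_h$.

In the nonnegative setting, let $\mathcal H_+$ consist of the $\Phi$ that map the nonnegative matrices in $\mathcal A$ into $\mathbb R_+^d$. Those matrices form a polyhedral cone spanning $\mathcal A$. So $\mathcal H_+$ is a pointed polyhedral cone. It is preserved by $L_g$ for $g\in\Gamma$.

Call a measure $m$ on $\mathcal H$ *admissible* if $\mathbb E[R_Am]=m$ and, in the nonnegative setting, $m$ is carried by $\mathcal H_+$. For admissible $m$ we have $\mathbb E[\mathrm{ev}_{g\Pi_k}m]=\mathrm{ev}_gm$. Integrating (2.2) over $\{|\Phi|>t\}$ gives
$$m(|\Phi|>t)\le C\,(\mathrm{ev}_Im)(|x|>ct),\tag{3.1}$$
with constants independent of $m$.

### Step 2. Decomposition of $\nu$

This step adapts the martingale argument of Furstenberg and Guivarc'h–Raugi (see [BL, Ch. II]) to infinite measures. A related tilted martingale is used in [GL], where homogeneity is also derived from a Choquet–Deny property.

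Assume $\nu\ne0$. The function $H(g)=\int\psi_-(|gx|)\,\nu(dx)$ is finite, because $\theta>\varepsilon$. It satisfies $\mathbb EH(gA)=H(g)$. Normalise $\nu$ so that $H(I)=1$.

Let $\mathbb Q$ be the law on sequences $(A_n)_{n\ge1}$ having density $H(\Pi_n)$ on $\mathcal F_n=\sigma(A_1,\dots,A_n)$. Put
$$\eta_n=\Pi_n\nu/H(\Pi_n).$$
Since $\int\psi_-(|x|)\,d\eta_n=1$, we have $\eta_n(|x|>t)\le\psi_+(1/t)$. For each test function $f$, $\eta_n(f)$ is a bounded $\mathbb Q$-martingale.

Fix a countable family of test functions that determines measures. By martingale convergence and relative compactness, $\eta_n\to\eta$ $\mathbb Q$-a.s., where
$$\nu=\mathbb E_{\mathbb Q}\eta,\qquad\eta(|x|>t)\le\psi_+(1/t).\tag{3.2}$$
It suffices to show that $\eta$ is a.s. $\alpha$-homogeneous.

Let $m_n$ be the image of $\nu/H(\Pi_n)$ under the map sending $x$ to the element $z\mapsto\Pi_nzx$ of $\mathcal H$. Then $m_n$ is admissible and $\mathrm{ev}_Im_n=\eta_n$. If $\mu_k$ denotes the law of $\Pi_k$, then
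$$\mathbb E_{\mathbb Q}\big[\,|\eta_{n+k}(f)-\eta_n(f)|\ \big|\ \mathcal F_n\big]
=\int\Big|(\mathrm{ev}_gm_n)(f)-\frac{H(\Pi_ng)}{H(\Pi_n)}\eta_n(f)\Big|\,\mu_k(dg).$$
For a bounded martingale, $\sum_n\mathbb E_{\mathbb Q}|\eta_{n+k}(f)-\eta_n(f)|^2<\infty$. So a.s. these integrals tend to $0$, for all $k$ and all $f$ in the countable family.

Fix such a sample point with $\eta\ne0$. By (3.1) the $m_n$ are tame. Pass to a subsequence along which $m_n\to m$ and all the integrands tend to $0$ almost everywhere. Then $m$ is admissible and $\mathrm{ev}_Im=\eta$.

Choosing $f$ with $\eta(f)\ne0$ shows that $H(\Pi_ng)/H(\Pi_n)$ converges for $\mu_k$-a.e. $g$. Hence $\mathrm{ev}_gm$ is a nonnegative multiple of $\eta$ for such $g$. This is a closed condition on $g$, so it holds on all of $\Gamma$.

From now on $\eta$ is fixed. Let $\mathscr C$ be the set of admissible $m$ such that
$$\mathrm{ev}_gm=K_m(g)\,\eta\quad(g\in\Gamma)$$
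for some function $K_m\ge0$ with $K_m(I)=1$. We have shown that $\mathscr C$ is nonempty. By (3.1) and (3.2),
$$m(|\Phi|>t)\le C\psi_+(1/t)\qquad(m\in\mathscr C).\tag{3.3}$$
Thus $\mathscr C$ is tame and closed, hence compact.

Let $m\in\mathscr C$ and $g\in\Gamma$. Then $\mathbb EK_m(g\Pi_n)=K_m(g)$. If $K_m(g)>0$, then $L_gm/K_m(g)\in\mathscr C$. If $K_m(g)=0$, then $L_gm=0$ by (3.1).

### Step 3. A lift of minimal dimension

Let $U(m)$ be the linear span of the support of $m$. Let $\mathscr C_0$ consist of the $m\in\mathscr C$ for which $\dim U(m)$ is minimal. There is $\delta>0$ such that
$$m(|\langle\Psi,\Phi\rangle|>\delta)\ge\delta\quad\text{for all }m\in\mathscr C_0\text{ and all unit }\Psi\in U(m).\tag{3.4}$$
Otherwise take counterexamples $(m_n,\Psi_n)$ with $\delta=1/n$. Along a subsequence, $m_n\to m'\in\mathscr C$, $U(m_n)\to U'$ in the Grassmannian, and $\Psi_n\to\Psi\in U'$. Then $m'$ is carried by $U'\cap\Psi^\perp$, contradicting minimality.

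Fix $m\in\mathscr C_0$, and write $U=U(m)$ and $K=K_m$. Let $\sigma_+(g)$ and $\sigma_-(g)$ be the largest and smallest singular values of $L_g|_U$. We claim that
$$c\,\psi_-(\sigma_+(g))\le K(g)\le C\,\psi_+(\sigma_-(g))\qquad(g\in\Gamma).\tag{3.5}$$

If $K(g)=0$, then $L_gU=0$ and the claim holds. Otherwise $m_g=L_gm/K(g)$ lies in $\mathscr C$ and spans $L_gU$. By minimality, $L_g$ is injective on $U$ and $m_g\in\mathscr C_0$.

Choose a unit $\Psi\in U$ with $|L_g\Phi|\ge\sigma_+(g)|\langle\Psi,\Phi\rangle|$ on $U$. By (3.4) for $m$ and (3.3) for $m_g$,
$$\delta\le K(g)\,m_g\big(|\Phi|>\delta\sigma_+(g)\big)\le CK(g)/\psi_-(\sigma_+(g)).$$
Next choose a unit $\Psi\in L_gU$ with $|\langle\Psi,L_g\Phi\rangle|\le\sigma_-(g)|\Phi|$ on $U$. By (3.4) for $m_g$ and (3.3) for $m$,
$$\delta K(g)\le m\big(|\Phi|>\delta/\sigma_-(g)\big)\le C\psi_+(\sigma_-(g)).$$
This proves (3.5).

### Step 4. One critical block controls $K$

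**Lemma 2.** *There are a block $i$ and a finite set $\Gamma_0\subset\Gamma$ such that, for all $g\in\Gamma$,*
$$\sigma_-(g)\le C\|\rho_i(g)\|,\qquad\|\rho_i(g)\|\le C\max_{a\in\Gamma_0}\sigma_+(ag).$$

*Proof.* Since $\mathbb E[R_Am]=m$, we have $R_AU\subset U$ a.s. Hence $R_zU\subset U$ for all $z\in\mathcal A$. Suppose that $i_1<\dots<i_q$ are blocks with
$$\Phi(z_0z_1\cdots z_q)=0\qquad(\Phi\in U,\ z_0\in\mathcal A,\ z_l\in\ker\rho_{i_l}).\tag{3.6}$$
Apply to $U$ the operators $R_z$ with $z\in\ker\rho_{i_q}$, then those with $z\in\ker\rho_{i_{q-1}}$, and so on. By (3.6) we eventually reach $0$. The last nonzero stage contains some $\Phi_0\ne0$ in $U$ that vanishes on $\ker\rho_i$, for some $i$ in the list.

Thus $\Phi_0$ factors through $\rho_i$, and $|L_g\Phi_0|\le C\|\rho_i(g)\|$. This gives the first inequality. It remains to choose the list so that the second also holds.

*General setting.* List all the blocks. Then (3.6) holds by triangularity. The algebra $\rho_i(\mathcal A)$ has a faithful irreducible module, so it is simple by Wedderburn's theorem. The set
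$$\{z:\Phi_0(azb)=0\text{ for all }a,b\in\mathcal A\}$$
is a proper two-sided ideal containing $\ker\rho_i$, so it equals $\ker\rho_i$. Let $\Gamma_0\subset\Gamma$ be a basis of $\mathcal A$. By equivalence of norms,
$$\|\rho_i(g)\|\le C\max_{a,b\in\Gamma_0}|\Phi_0(agb)|\le C\max_{a\in\Gamma_0}\sigma_+(ag).$$

*Nonnegative setting.* Choose a basis of $U$ inside $\mathcal H_+$. By Farkas' lemma, each coordinate of each basis element has the form $z\mapsto\sum c_{jk}z_{jk}$ with all $c_{jk}\ge0$. Let $P$ be the set of pairs $(j,k)$ that occur with a positive coefficient. List the classes that meet a path from $j$ to $k$ for some $(j,k)\in P$.

For $(j,k)\in P$, a nonzero term in the expansion of $(z_0z_1\cdots z_q)_{jk}$ visits only listed classes, in nondecreasing order. The factor $z_l$ forbids staying in class $i_l$. By induction, after that factor the term lies beyond class $i_l$. This is impossible for $l=q$, so (3.6) holds.

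If $l,l'$ are indices in one listed class, there are $(j,k)\in P$ and $a,b\in\Gamma$ with $a_{jl}b_{l'k}>0$. For a suitable basis element $\Phi$ and all $g\in\Gamma$,
$$g_{ll'}\le C(agb)_{jk}\le C|\Phi(agb)|\le C\sigma_+(ag).$$
So the second inequality holds for every listed class. ∎

Fix this block $i$, and put $Y_n=\|\rho_i(\Pi_n)\|$. Lemma 2, (3.5) and the identity $\mathbb EK(a\Pi_n)=K(a)$ give
$$\mathbb E\psi_+(Y_n)\ge c,\qquad\mathbb E\psi_-(Y_n)\le C.\tag{3.7}$$
Let $w(y)=y^\alpha e^{\theta_0|\log y|}$, so that $\mathbb Ew(Y_n)\le CD^n$. We have the identities
$$\psi_+(y)=(y^\alpha)^{1-\theta/\theta_0}w(y)^{\theta/\theta_0},\qquad
y^\alpha=\psi_-(y)^{\theta_0/(\theta+\theta_0)}w(y)^{\theta/(\theta+\theta_0)}.$$
Hölder's inequality and (3.7) now give $D^{-\theta/(\theta_0-\theta)}\le\kappa_i(\alpha)\le D^{\theta/\theta_0}$. By Step 0(ii), block $i$ is critical.

### Step 5. Periods act on $\eta$

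**Lemma 3.** *There is an integer $N\ge1$, depending only on $\mathcal A$, with the following property. If $\lambda$ is a period of block $i$ with a separated witness $g$, then $D_{\lambda^N}\eta$ is a positive multiple of $\eta$.*

*Proof.* Let $r=r_i(g)$, and let $\pi$ be the spectral projection of $g$ for modulus $r$. It is a real polynomial in $g$. The eigenvalues of $L_g$ are eigenvalues of $g$, and $L_\pi$ is the spectral projection of $L_g$ for modulus $r$. Let $\mathcal H_\pi$ be its range. The map $L_g$ is invertible on $\mathcal H_\pi$.

We first find an element of $\mathscr C$ carried by $\mathcal H_\pi$. For each $a\in\Gamma_0$, the sequence $\sigma_+(ag^n)^{1/n}$ converges to the largest modulus $r'$ whose spectral projection does not annihilate $L_aU$ (to $0$ if $L_aU=0$). By Lemma 2 we can choose $a$ with $r'\ge r$. By (3.5) and Lemma 2,
$$c\,\psi_-(\sigma_+(ag^n))\le K(ag^n)\le C\psi_+(\|\rho_i(g)^n\|).$$
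Taking $n$-th roots gives $\psi_-(r')\le\psi_+(r)$. Separation forces $r'=r$. It also follows that $\liminf_n K(ag^n)^{1/n}\ge\psi_-(r)$.

Put $m_n=L_{ag^n}m/K(ag^n)\in\mathscr C$. The norm of $L_g^n(I-L_\pi)L_a|_U$ has exponential rate $r''<r$, where $r''$ is zero or an eigenvalue modulus of $g$. By (3.3) and separation, for every $t>0$,
$$\limsup_n\ m_n(|\Phi-L_\pi\Phi|>t)^{1/n}\le\psi_+(r'')/\psi_-(r)<1.$$
So every limit point $m'$ of $(m_n)$ lies in $\mathscr C$ and is carried by $\mathcal H_\pi$. Since $L_g$ is injective there, $K_{m'}(g^l)>0$ for all $l$.

*General setting.* Let $\pi g'=\lambda\pi g$. For $\Phi\in\mathcal H_\pi$,
$$\Phi(g')=\Phi(\pi g')=\lambda\Phi(\pi g)=\lambda\Phi(g).$$
Hence $K_{m'}(g')\,\eta=K_{m'}(g)\,D_\lambda\eta$. The lemma holds with $N=1$.

*Nonnegative setting.* Here $\lambda=r$. We use the core of a cone, as in Pullman [P]. Let $q$ be the number of faces of $\mathcal H_+$, and put $\mathcal K=\mathcal H_+\cap\mathcal H_\pi$.

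Each extreme ray of $\mathcal K$ is the intersection of $\mathcal H_\pi$ with a face of $\mathcal H_+$. So each of the decreasing cones $L_g^l\mathcal K$ has at most $q$ extreme rays. The same holds for their intersection $\mathcal K_\infty$, as one sees by taking limits of generators in a compact base of $\mathcal H_+$.

The map $L_g$ is a bijection of $\mathcal K_\infty$, so it permutes the extreme rays. With $N=q!$, the map $L_g^N$ multiplies each of them by a positive eigenvalue, necessarily $r^N$. Thus $L_g^N=r^N$ on $\mathcal K_\infty$.

Suppose $m_{n_j}\to m'$. For fixed $l$, let $m''$ be a limit point of $m_{n_j-l}$. Then $m'=L_g^lm''/K_{m''}(g^l)$, so $m'$ is carried by $L_g^l\mathcal K$. Hence $m'$ is carried by $\mathcal K_\infty$. It follows that $\Phi(g^N)=r^N\Phi(I)$ for $m'$-a.e. $\Phi$, which gives $K_{m'}(g^N)\eta=D_{r^N}\eta$. ∎

### Step 6. Conclusion

The set $\Lambda$ of $\lambda>0$ for which $D_\lambda\eta$ is a positive multiple of $\eta$ is a closed subgroup of $(0,\infty)$. By Step 0(i) and Lemma 3 it is nontrivial. Since $\eta(|x|>t)$ is monotone in $t$, it follows that
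$$\eta(|x|>t)\asymp t^{-s}\qquad(t>0)$$
for some $s$. By (3.2), $|s-\alpha|\le\theta$.

Now (3.3) holds with $\psi_+(y)=y^s$. The set $\mathscr C$, the measure $m$ and the block $i$ were defined without reference to $\psi_\pm$. So the proofs of (3.5), (3.7) and Lemma 3 apply with both functions $\psi_\pm$ replaced by $y^s$.

Then (3.7) gives $\kappa_i(s)=1$, and so $s=\alpha$. Moreover every matrix is now separated, so $\Lambda$ contains the $N$-th powers of all periods of block $i$. By (NA$_\alpha$), $\Lambda=(0,\infty)$. Thus $\eta$ is homogeneous, necessarily with index $\alpha$. By (3.2), so is $\nu$. ∎

## 4. Proof of Theorem A and Corollary B

**The case $T=I$.** Put
$$F(t)=\mathbb P(|X|\ge t),\qquad \ell(t)=t^\alpha F(t),\qquad \nu_t=\mathbb P(X/t\in\cdot)/F(t).$$
Take $\varepsilon<\min(\alpha,p-\alpha)$ as in Theorem D. By the definition of the moment index, $\ell(t)t^{-\varepsilon}\to0$, while $\ell(t)t^{\varepsilon}$ is unbounded as $t\to\infty$.

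We use a variant of Pólya peaks [BGT, §2.5]. Let $v=v(t)$ maximise
$$J_t(v)=\ell(v)\,e^{-\varepsilon|\log(v/t)|},\qquad v>0.$$
A maximiser exists because $J_t$ is upper semicontinuous and tends to $0$ at $0$ and at $\infty$. As $t\to\infty$,
$$\ell(v)v^\varepsilon\ge t^\varepsilon J_t(v)\ge\sup_{u\le t}\ell(u)u^\varepsilon\to\infty.$$
Hence $v\to\infty$ and $v^{-p}=o(F(v))$. Maximality and the triangle inequality give $\ell(yv)\le\ell(v)e^{\varepsilon|\log y|}$, that is,
$$\nu_v(|x|\ge y)\le\max(y^{-\alpha-\varepsilon},y^{-\alpha+\varepsilon})\qquad(y>0).\tag{4.1}$$
So the measures $\nu_{v(t)}$ are tame.

Their limit points are stationary. To see this, take $X$ independent of $(A,B)$, so that $AX+B$ has the law of $X$. Let $f$ be a test function vanishing on $\{|x|\le2\delta\}$. For $0<\zeta<\delta$,
$$|\mathbb Ef(X/v)-\mathbb Ef(AX/v)|\le2\|f\|_\infty\mathbb P(|B|>\zeta v)+\zeta\operatorname{Lip}(f)\,\mathbb P(|AX|>\delta v).$$
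The first probability is $O(v^{-p})=o(F(v))$. The second is $O(F(v))$, by (4.1). As $\zeta$ is arbitrary, $\nu_v(f)-\mathbb E\nu_v(f\circ A)\to0$, and stationarity follows from §2.

By Theorem D every limit point $\nu$ is $\alpha$-homogeneous. It therefore charges no sphere, and $\nu(|x|\ge y)=y^{-\alpha}$. By monotonicity of $F$,
$$\ell(yv(t))/\ell(v(t))\to1\quad\text{locally uniformly in }y>0.\tag{4.2}$$

Suppose $|\log(v(t)/t)|\ge c>0$ along a sequence. By (4.2), moving $v(t)$ towards $t$ by the factor $e^{\pm c}$ multiplies $J_t$ by $e^{\varepsilon c}+o(1)$. This contradicts maximality. Hence $v(t)/t\to1$.

Now (4.2) shows that $\ell$ is slowly varying, so also $\mathbb P(|X|>t)\sim F(t)$. The families $\nu_t$ and $\nu_{v(t)}$ have the same limits along subsequences. This proves the case $T=I$.

**General $T$.** We first discard the part of the recursion that $T$ does not see.

In the general setting, pass to the quotient by the invariant subspace $\{x:Tzx=0\text{ for all }z\in\mathcal A\}$. By the Jordan–Hölder theorem, the blocks of the quotient are among the original blocks. Spectral projections descend to the quotient, so periods remain periods. In the nonnegative setting, keep only the coordinates accessible from the indices of the nonzero columns of $T$.

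In both cases the hypotheses and $TX$ are preserved. The map $z\mapsto Tzx$ is now nonzero for every $x\ne0$, where $x\ge0$ in the nonnegative setting. By compactness and (2.2), for such $x$,
$$\sum_{k\le n_0}\mathbb P(|T\Pi_kx|>c|x|)\ge c.\tag{4.3}$$

Write $X=S_k+\Pi_kX^{(k)}$, where $S_k=\sum_{n<k}\Pi_nB_{n+1}$. Here $X^{(k)}$ is a copy of $X$ independent of $(S_k,\Pi_k)$, and $\mathbb E|S_k|^p<\infty$. By (4.3),
$$\mathbb E|X|^s\le C\sum_{k\le n_0}\mathbb E|TX-TS_k|^s.$$
So for $s\le p$, $X$ has a finite $s$-th moment if and only if $TX$ does. Thus $\alpha(X)=\alpha$, and the first case applies.

Let $\nu$ be a limit of $\nu_t$ along a sequence. If $T\nu=0$, stationarity gives $T\Pi_k\nu=0$ a.s., and (4.3) gives $\nu=0$, which is false. So $T\nu$ is nonzero and $\alpha$-homogeneous. Along the sequence,
$$\mathbb P(|TX|>yt)/\mathbb P(|TX|>t)\to y^{-\alpha}.$$
Relative compactness gives the full limit. ∎

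**Proof of Corollary B.** Keep only the coordinates accessible from $j$. Then $\kappa(s)=\max_k\mathbb EA_{kk}^s<1$ for $s<\tilde\alpha_j$, so $\alpha(X)\ge\tilde\alpha_j$.

Choose $k$ with $\alpha_k=\tilde\alpha_j$. The $k$-th coordinate $W$ of $X$ is not a.s. zero, and it stochastically dominates $A_{kk}W$ with independent factors. Hence $\mathbb EW^s=\infty$ for $s>\alpha_k$, and $\alpha(X)=\tilde\alpha_j$.

By the moment comparison above, the $j$-th coordinate has the same moment index. The positive points of $\operatorname{supp}A_{ll}$ are periods of block $l$, for each $l$. So (NA$_{\tilde\alpha_j}$) holds and Theorem A applies. ∎

## 5. Proof of Theorem C

Keep the notation $F,\ell,\nu_t$. Put
$$\Pi^*=\sup_n\|\Pi_n\|,\qquad \tau_t=\inf\{n:\|\Pi_n\|>t\},\qquad G(t)=\sum_{n\ge0}\mathbb P(\|\Pi_n\|>t).$$
The Lyapunov exponent is negative, so $\Pi_n\to0$ a.s.

**Step 1. The index and a bound on $G$.** There is $\delta>0$ with
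$$\mathbb P(|y+gX|>\delta\|g\|)\ge\delta$$
for all vectors $y$ and matrices $g\ne0$, both nonnegative in the nonnegative setting. In that setting this follows from $|y+gX|\ge g_{jk}\langle e_k,X\rangle$. In the general setting, let $X'$ be an independent copy of $X$. Non-degeneracy and compactness give $\mathbb P(|g(X-X')|>2\delta\|g\|)\ge2\delta$, and the triangle inequality yields the claim.

As in the classical one-dimensional argument (see [G]), apply this to $X=S_\tau+\Pi_\tau X^{(\tau)}$ with $\tau=\tau_t$. We obtain
$$\delta\,\mathbb P(\Pi^*>t)\le F(\delta t).\tag{5.1}$$
If $s<\min(\alpha(X),p)$, then $\mathbb E(\Pi^*)^s<\infty$. So $\mathbb E\|\Pi_n\|^s\to0$, and $\kappa(s)<1$. Together with §2 this proves $\alpha(X)=\alpha$. By Theorem A, $\ell$ is slowly varying.

Markov's inequality gives $G(t)\le Ct^{-\alpha/2}$ for all $t>0$. The strong Markov property, (5.1) and Karamata's theorem give, for $t\ge1$,
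$$G(t)\le\mathbb E\big[G(t/\|\Pi_{\tau_t}\|);\tau_t<\infty\big]\le C\,\mathbb E\big[(\Pi^*/t)^{\alpha/2};\Pi^*>t\big]\le CF(t).$$

Let $\beta=\min(1,\alpha/2)$, and fix $q$ with $\alpha<q<\min(p,\alpha+\beta)$. For $R\ge1$, Karamata's theorem also gives
$$\mathbb E\sum_{n\le\tau_R}\|\Pi_n\|^q\le(1+\mathbb E\|A\|^q)\int_0^Rqy^{q-1}G(y)\,dy\le CR^qF(R).\tag{5.2}$$

**Step 2. A stopped identity, and part (a).** Let $f$ be a test function. For matrices $Z$ put
$$\varphi(Z)=\mathbb Ef(ZX),\qquad\Delta(Z)=\varphi(Z)-\mathbb E\varphi(ZA)=\mathbb E[f(Z(AX+B))-f(ZAX)].$$
We have $|f(x)-f(y)|\le C|x-y|^\beta(|x|+|y|)^{q-\beta}$. Since $q-\beta<\alpha$ and $q<p$, it follows that $|\Delta(Z)|\le C\|Z\|^q$.

The sequence $\varphi(\Pi_n/t)+\sum_{k<n}\Delta(\Pi_k/t)$ is a martingale. The function $\varphi$ is bounded, and $\varphi(\Pi_n/t)\to0$. Take $t=vR$ and stop at $\tau=\tau_R$. By (5.2), for $v,R\ge1$,
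$$\Big|\mathbb Ef\Big(\frac X{vR}\Big)-\mathbb E\Big[\varphi\Big(\frac{\Pi_\tau}{vR}\Big);\tau<\infty\Big]\Big|\le Cv^{-q}F(R).\tag{5.3}$$

Fix a test function $f_0$ with $1_{\{|x|\ge1\}}\le f_0\le1$. For $f=f_0$, (5.3) gives
$$F(vR)\le\mathbb P(\Pi^*>R)+Cv^{-q}F(R).$$
Since $F(vR)\sim v^{-\alpha}F(R)$ and $q>\alpha$, a large fixed $v$ yields $F(R)\le C\,\mathbb P(\Pi^*>R)$ for large $R$. Also $\mathbb P(\Pi^*>R)\le G(R)\le CF(R)$. This proves (a).

**Step 3. Convergence.** Suppose $\liminf_{t\to\infty}\ell(t)<\infty$. Put $\mu_t=t^\alpha\mathbb P(X/t\in\cdot)=\ell(t)\nu_t$. By Theorem A there are $v_k\to\infty$ with $\ell(v_k)$ bounded and $\mu_{v_k}\to\nu$. Here $\nu$ is stationary and $\alpha$-homogeneous, but possibly zero.

For a test function $f$ put
$$e_k=\sup_{\|Z\|\ge1}\|Z\|^{-q}\,|\mu_{v_k}(f\circ Z)-\nu(f\circ Z)|.$$
Then $e_k\to0$. Indeed, the convergence is uniform for bounded $Z$. By Potter's bounds, both terms are $O(\|Z\|^{q'})$ uniformly in $k$, for any $q'\in(\alpha,q)$.

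The sequence $\nu(f\circ\Pi_n)$ is a martingale bounded in modulus by $C\|\Pi_n\|^\alpha$. Homogeneity and optional stopping, justified by (5.2), give
$$R^\alpha\,\mathbb E\big[\nu(f\circ(\Pi_\tau/R));\tau<\infty\big]=\mathbb E\big[\nu(f\circ\Pi_\tau);\tau<\infty\big]=\nu(f).$$
Multiply (5.3) by $(v_kR)^\alpha$, and note that
$$(v_kR)^\alpha\varphi\big(\Pi_\tau/(v_kR)\big)=R^\alpha\mu_{v_k}\big(f\circ(\Pi_\tau/R)\big).$$
Replacing $\mu_{v_k}$ by $\nu$ and using (5.2) again, we obtain
$$|\mu_{v_kR}(f)-\nu(f)|\le C(e_k+v_k^{\alpha-q})\,\ell(R)\qquad\text{for all }R\ge1.\tag{5.4}$$

Take $f=f_0$ and one large $k$. Then $\ell(v_kR)\le\nu(f_0)+\ell(R)/2$ for all $R\ge1$. Iterating shows that $\ell$ is bounded. Also $\nu\ne0$, since otherwise this inequality would contradict slow variation.

As $\ell$ is bounded, (5.4) gives $\mu_t\to\nu$ as $t\to\infty$. Thus either $\ell(t)\to\infty$, or $\mu_t$ converges to a nonzero measure and $\ell$ has a finite positive limit.

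**Step 4. The criterion in (b).** Let $M_n=\mathbb E\|\Pi_n\|^\alpha$. We have
$$\sum_n\mathbb E\|\Pi_n\|^s=\int_0^\infty st^{s-1}G(t)\,dt.$$
By (a), and because $\ell$ has a limit in $(0,\infty]$, that limit is finite if and only if
$$\sum_n\mathbb E\|\Pi_n\|^s=O\big(1/(\alpha-s)\big)\quad\text{as }s\uparrow\alpha.\tag{5.5}$$

If $(M_n)$ is bounded, interpolation between the exponents $\alpha/2$ and $\alpha$ gives $\mathbb E\|\Pi_n\|^s\le Ce^{-cn(\alpha-s)}$. This implies (5.5).

Conversely, assume (5.5). Choose $b$ with $e^{b(p-\alpha)}\ge\max(1,\mathbb E\|A\|^p)$. For large $N$ and $n\le N$, splitting at $\|\Pi_n\|=e^{bN}$ gives
$$M_n\le e^b\,\mathbb E\|\Pi_n\|^{\alpha-1/N}+1.$$
Hence $\sum_{n\le N}M_n=O(N)$. Submultiplicativity gives $2\sqrt{M_N}\le M_n+M_{N-n}$. Averaging over $n$ shows that $(M_N)$ is bounded.

For the sufficient conditions we use quasi-multiplicativity, as in Feng [F]. Let $M_n^i=\mathbb E\|\rho_i(\Pi_n)\|^\alpha$. By irreducibility and compactness, the map $z\mapsto g\rho_i(z)h$ has norm at least $c\|g\|\|h\|$, where $g,h\ge0$ in the nonnegative setting. By (2.2),
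$$M^i_nM^i_{n'}\le C\sum_{k\le n_0}M^i_{n+k+n'}\le C'M^i_{n+n'}.$$
So $M^i_n/C'$ is supermultiplicative, and $M^i_n\le C'\kappa_i(\alpha)^n$. Since $\kappa_i(\alpha)\le1$ for all $i$, this proves (1.1) for block diagonal $A$. If only one block is critical, all the others decay geometrically, and (1.1) follows from (2.1).

**Step 5. Part (c).** By Steps 3 and 4, $\mu_t$ converges to a nonzero measure. So, given $|X_0|>u$, the vector $X_0/|X_0|$ converges in law to some $\Theta_0$.

The difference $X_t-A_t\cdots A_1X_0$ depends only on the coefficients at times $1,\dots,t$, which are independent of $X_0$. Hence $(X_t/|X_0|)_{t\ge0}$ converges conditionally in law to $(A_t\cdots A_1\Theta_0)_{t\ge0}$. By [SZM, Theorems 5.1 and 6.1], this forward convergence together with regular variation of $|X_0|$ is equivalent to regular variation of the two-sided series. ∎

## 6. Proof of Proposition 1

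**1.** For such $g$ we have $\pi g^3=r_i(g)^2\pi g$, so $r_i(g)^2$ is a period.

**2.** Some nonempty product $g$ of elements of $\operatorname{supp}A$ has $r_i(g)>0$. Otherwise the images of these products under $\rho_i$ would form a semigroup of nilpotent matrices. By Levitzki's theorem all long products would vanish, giving $\kappa_i=0$. Now take $g'=\lambda g$, for any $\lambda>0$.

**3.** Multiplying an interior point of $\Gamma\cap G$ by a realisation of $\Pi_n$ of small norm gives an interior point $g$ with $r=r_i(g)\in(0,1)$. Let $h$ be the hyperbolic part of $g$ in its real Jordan decomposition. Since $G$ is algebraic, it contains $h^s$ for all real $s$. For small $|s|$ we have $gh^s\in\Gamma$ and $\pi gh^s=r^s\pi g$. So the periods contain an interval.

**4.** Call $g\in\Gamma$ *good for $j$* if $g_{ii}\ne0$ and $|g_{jj}|\ne|g_{ii}|$. Let $g,h\in\Gamma$ with $g_{ii}h_{ii}\ne0$. For large $n$, $g^nh$ is good for every $j$ for which $g$ or $h$ is good. By induction, some $g$ is good for all $j\ne i$. Then so is $g^nh$, for each $h\in\operatorname{supp}A$ with $h_{ii}\ne0$ and all large $n$. The group in case 1 thus contains $|g_{ii}|$ and $|g_{ii}|^n|h_{ii}|$, hence every such $|h_{ii}|$. It is therefore dense. ∎

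## 7. Proof of Theorem E

Both examples use one construction, with $\alpha=1/5$ and $p=0.21$.

Let $n_1=2$ and $n_{k+1}=e^{n_k}$. A random *mark* equals $k\ge1$ with probability $n_k^{-2}$, and equals $0$ otherwise. Put $(b,c)=(n_k^8,n_k)$ for mark $k\ge1$, and $(b,c)=(0,0)$ for mark $0$. Since $9p<2$, we have $\mathbb E(bc)^p<\infty$. Let $\xi$ be an independent standard exponential variable. Independently of these, set
$$(A,B)=\begin{cases}(0,\mathbf e)&\text{with probability }1/5,\\ (e^\xi V,0)&\text{with probability }4/5.\end{cases}$$
The vector $\mathbf e$ and the unipotent triangular matrix $V$ are specified below. In both examples the standing assumptions hold. Each diagonal entry has $s$-th moment $\frac4{5(1-s)}$, which equals $1$ at $s=1/5$, and its logarithm is non-arithmetic given that the entry is positive.

We have $X=\Pi_N\mathbf e$, where $N$ is the number of steps before the first zero matrix. Put $S=\xi_1+\dots+\xi_N$. Then $\mathbb P(S>s)=\frac45e^{-s/5}$ for $s\ge0$. Given $S=s>0$, the variable $N-1$ is Poisson with mean $4s/5$. The marks are independent of $(N,S)$.

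For large $k$, put
$$n=n_k,\qquad t_k=n^8e^n,\qquad u_k=n^{-1}e^{-n/5}.$$
Let $J$ count the marks equal to $k$ among the first $N$. Let $\mathcal G$ be the event that $N\le2n$, $S\le2n$, and none of these marks exceeds $k$. Then $\mathbb P(\mathcal G^c)=O(e^{-2n/5})=o(u_k)$. Marks below $k$ have $b\le(\log n)^8$, so on $\mathcal G$,
$$\sum_{j\le N:\ \text{mark}<k}b_j(1+|S-c_j|)\le n^{5/2}.\tag{7.1}$$
Also, for each $\delta>0$,
$$\mathbb P(n^{5/2}e^S>\delta t_k)=O(n^{-11/10}e^{-n/5})=o(u_k).\tag{7.2}$$

**(a)** Take $\mathbf e=e_3$ and
$$V=\begin{pmatrix}1&0&b\,1_{\{\text{mark odd}\}}\\0&1&b\,1_{\{\text{mark even}\}}\\0&0&1\end{pmatrix}.$$
Write $X=(W_1,W_2,W_3)$. Then $W_3=e^S$, while $W_1$ and $W_2$ are $e^S$ times the sums of the $b_j$ with odd and even marks respectively. The hypotheses of Theorem C hold. Each coordinate has moment index $1/5$, and is regularly varying by Theorem A.

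For odd $k$,
$$\mathbb P(W_1>t_k)\ge\mathbb P(S>n,\ J\ge1)\ge cu_k,$$
while $\mathbb P(W_2+W_3>\delta t_k)=o(u_k)$ by (7.1) and (7.2). So the law of $X/|X|$ given $|X|>t_k$ tends to the point mass at $e_1$ along odd $k$. In the same way it tends to the point mass at $e_2$ along even $k$. Hence $X$ is not regularly varying.

The ratio of the tails of $W_1$ and $W_2$ has lower limit $0$ and upper limit $\infty$. So these tails cannot both have the form $ct^{-1/5}(\log t)^\beta(1+o(1))$.

**(b)** Identify $\mathbb R^4$ with the algebra $\mathbb R[x,y]/(x^2,y^2)$, with basis $xy,y,x,1$. Take $\mathbf e=1$, and let $V$ be multiplication by
$$(1+\xi x)\big(1+by(1-cx)\big).$$
The $xy$-coordinate of $X$ is
$$Y=e^S\sum_{j\le N}b_j(S-c_j).$$
Put $z=S-n$. By (7.1), on $\mathcal G$,
$$Y/t_k=e^z\big(Jz+O(n^{-11/2})\big).$$

Fix $\lambda\ge1$, and let $w(\lambda)>0$ solve $we^w=\lambda$. Note that $\mathbb P(J=j,\ N\le2n\mid S)\le(2/n)^j$. We split the event $\mathcal G\cap\{|Y|>\lambda t_k\}$ according to the value of $J$.

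* The part with $J=0$ has probability $o(u_k)$, by (7.2).
* If $J=j\ge2$, the event forces $z>-2\log(2j)$. These parts have total probability at most $e^{-n/5}\sum_{j\ge2}(2j)^{2/5}(2/n)^j=o(u_k)$.
* If $J=1$, the event reduces to $z>w(\lambda)+o(1)$, because $|z|e^z\le1/e$ for $z\le0$. For fixed $z$ we have $\mathbb P(J=1,\ N\le 2n\mid S=n+z)\sim4/(5n)$.

Dominated convergence now gives
$$\mathbb P(|Y|>\lambda t_k)\sim\tfrac{16}{25}\,u_k\,e^{-w(\lambda)/5}\qquad(k\to\infty).$$
Since $u_k=t_k^{-1/5+o(1)}$ and $\kappa(s)<1$ for $s<1/5$, we have $\alpha(Y)=1/5<p$. The function $e^{-w(\lambda)/5}=(w(\lambda)/\lambda)^{1/5}$ is not a constant multiple of a power of $\lambda$. Hence the tail of $|Y|$ is not regularly varying. ∎

## References

[AM] G. Alsmeyer, S. Mentemeier, Tail behaviour of stationary solutions of random difference equations: the case of regular matrices. *J. Difference Equ. Appl.* 18 (2012).

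[BDGHU] D. Buraczewski, E. Damek, Y. Guivarc'h, A. Hulanicki, R. Urban, Tail-homogeneity of stationary measures for some multidimensional stochastic recursions. *Probab. Theory Related Fields* 145 (2009).

[BGT] N. Bingham, C. Goldie, J. Teugels, *Regular Variation*. Cambridge University Press, 1987.

[BL] P. Bougerol, J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators*. Birkhäuser, 1985.

[BP] P. Bougerol, N. Picard, Strict stationarity of generalized autoregressive processes. *Ann. Probab.* 20 (1992).

[BS] B. Basrak, J. Segers, Regularly varying multivariate time series. *Stochastic Process. Appl.* 119 (2009).

[DM] E. Damek, M. Matsui, Tails of bivariate stochastic recurrence equation with triangular matrices. arXiv:2110.04546.

[DZ] E. Damek, J. Zienkiewicz, Affine stochastic equation with triangular matrices. arXiv:1806.08985.

[F] D.-J. Feng, Lyapunov exponents for products of matrices and multifractal analysis, Part II: General matrices. *Israel J. Math.* 170 (2009).

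[G] C. Goldie, Implicit renewal theory and tails of solutions of random equations. *Ann. Appl. Probab.* 1 (1991).

[GL] Y. Guivarc'h, É. Le Page, Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016); arXiv:1204.6004.

[HL] H. Hult, F. Lindskog, Regular variation for measures on metric spaces. *Publ. Inst. Math.* 80 (2006).

[K] H. Kesten, Random difference equations and renewal theory for products of random matrices. *Acta Math.* 131 (1973).

[KK] S. Kittle, C. Kogler, Polynomial tail decay for stationary measures. arXiv:2502.00086.

[MP] M. Matsui, R. S. Pedersen, Characterization of the tail behavior of a class of BEKK processes: a stochastic recurrence equation approach. *Econometric Theory* 38 (2022).

[MS] M. Matsui, W. Świątkowski, Tail indices for AX+B recursion with triangular matrices. arXiv:1808.09678.

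[P] N. J. Pullman, A geometric approach to the theory of nonnegative matrices. *Linear Algebra Appl.* 4 (1971).

[PW] R. S. Pedersen, O. Wintenberger, On the tail behavior of a class of multivariate conditionally heteroskedastic processes. arXiv:1701.05091.

[SZM] J. Segers, Y. Zhao, T. Meinguet, Polar decomposition of regularly varying time series in star-shaped metric spaces. arXiv:1604.00241.
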